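\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\Sing}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove small energy Lipschitz bounds, uniform in $\e$, for minimizers of
\[
E_\e(u)=\int_\Omega W(x,u,\nabla u)+\frac1{\e^2}f(u),
\]
where $W$ is a positive definite quadratic form in $\nabla u$ and $f$ vanishes nondegenerately on a compact manifold $\N$. The bounds hold in every dimension and up to the boundary, for strong and weak anchoring. Contreras and Lamy obtained H\"older bounds assuming either a uniform $L^\infty$ bound, or dimension three and growth conditions on $f$. We need neither: away from $\N$ the potential may be discontinuous or infinite. Outside the singular set of the limit, minimizers converge smoothly in the interior, in $C^{1,\beta}$ up to a strongly anchored boundary, and in $C^{0,\beta}$ up to a weakly anchored one, for all $\beta<1$. Both boundary statements fail for the next integer order. We also show that the $L^\infty$ bound can be false: in dimensions $n\geq20$ we give a problem with constant coefficients and a smooth coercive potential whose unique minimizer is unbounded for every small $\e$.
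\end{abstract}

\title[Anisotropic singular perturbations without pointwise bounds]{Singular perturbation with anisotropic energy: gradient estimates without pointwise bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain. For $u\colon\Omega\to\R^k$ and $\e>0$ consider
\[
E_\e(u;\Omega)=\int_\Omega e_\e(u),\qquad e_\e(u)=W(x,u,\nabla u)+\frac1{\e^2}f(u).
\]
The elastic density $W$ is quadratic in $\nabla u$, and the potential $f\geq0$ vanishes on a manifold $\N$. At the boundary one may impose strong anchoring, that is, an $\N$-valued Dirichlet datum $u_b$. One may instead impose weak anchoring, by minimizing
\[
F_\e(u;\Omega)=E_\e(u;\Omega)+\int_{\partial\Omega}g(x,u)
\]
with no constraint. As $\e\to0$, minimizers of bounded energy subconverge to an $\N$-valued map $u_\star$, which in general has singularities. This paper is about the quality of that convergence where $u_\star$ is regular.

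The model example is the Landau--de Gennes energy of a nematic liquid crystal. There $n=3$, the unknown $Q$ is a traceless symmetric $3\times3$ matrix, and
\begin{equation}\label{eq:LdG}
\begin{aligned}
W_{LdG}&=L_1\abs{\nabla Q}^2+L_2\,\partial_jQ_{ik}\partial_kQ_{ij}+L_3\,\partial_jQ_{ij}\partial_kQ_{ik},\\
f_{LdG}&=-a\abs{Q}^2-b\tr Q^3+c\abs Q^4+\text{const},\qquad a,b,c>0,\quad \min f_{LdG}=0.
\end{aligned}
\end{equation}

The isotropic case $W=\abs{\nabla u}^2$ is well understood. Uniform convergence away from the singular set is proved in \cite{MZ,CLR}. Convergence in $C^{1,\beta}$ up to a Dirichlet boundary, and to higher order inside, goes back to \cite{BBH} for the planar Ginzburg--Landau energy and to \cite{NZ} for the Landau--de Gennes energy. Ginzburg--Landau weak anchoring is treated in \cite{BPW}, and recent work such as \cite{CFW} reaches the logarithmic energy regime for general $\N$. This theory depends on the maximum principle, and in higher dimensions on a Bochner inequality and a monotonicity formula. None of these is available for anisotropic $W$.

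The basic anisotropic result is due to Contreras and Lamy \cite[Theorem~1.2]{CL}. For smooth $f$, and $W$ independent of $u$, they prove uniform H\"older bounds and locally uniform convergence away from the singular set, under one of two further hypotheses:
\begin{itemize}
\item[(A3a)] $\sup_\e\norm{u_\e}_{L^\infty}<\infty$;
\item[(A3b)] $n=3$, and $\abs{\nabla f}\lesssim\abs z^{6/p}$, $\abs{\nabla f}\lesssim f^a$ at infinity, for some $p>\frac32$ and some $\frac12\leq a\leq\min(\frac45,\frac43-\frac1p)$.
\end{itemize}
For weak anchoring they need (A3a), even in the Landau--de Gennes case. They expect (A3a) to hold under mild conditions on $f$ \cite[Remark~1.1]{CL}, and it has since been verified for anisotropic Ginzburg--Landau energies in the plane \cite{BCS,GMS}. For a three-dimensional Landau--de Gennes energy with four elastic constants, Feng and Hong \cite[Theorem~3]{FH} show that smooth solutions which are assumed to converge uniformly also converge in $C^m$ in the interior.

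\subsection*{Convergence for general energies and arbitrary potentials}

We make the following assumptions, in which $U$ is a bounded open neighborhood of $\N$ and $\Lambda\geq1$.
\begin{itemize}
\item[(H1)] $W(x,z,\xi)=A(x,z)\xi\cdot\xi$, where the symmetric tensor $A$ is Borel on $\overline\Omega\times\R^k$ and smooth on $\overline\Omega\times\overline U$, and $\Lambda^{-1}\abs\xi^2\leq W\leq\Lambda\abs\xi^2$.
\item[(H2)] $f\colon\R^k\to[0,+\infty]$ is Borel, and $\N=\{f=0\}$ is a nonempty compact smooth submanifold. The function $f$ is smooth on $\overline U$, its Hessian at each $z\in\N$ is positive definite on $(T_z\N)^\perp$, and $\inf\{f(z)\colon\dist(z,\N)\geq t\}>0$ for all $t>0$.
\item[(H3)] For weak anchoring, $g\colon\partial\Omega\times\R^k\to[0,\infty)$ is $C^2$ and
\[
g(x,z)\leq\Lambda\big(1+\abs z^2+g(\tilde x,z)\big)\qquad\text{for all }x,\tilde x\in\partial\Omega,\ z\in\R^k.
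\]
\end{itemize}
Condition (H3) restricts only the dependence of $g$ on $x$. It holds whenever $g=g_1(x,z)+g_2(z)$ with $g_1,g_2\geq0$ of class $C^2$ and $g_1\lesssim1+\abs z^2$, however fast $g_2$ grows.

The singular set $\Sing$ of $u_\star$ is the complement in $\overline\Omega$ of the largest relatively open set on which $u_\star$ has a continuous representative.

\begin{thm}\label{t:main}
Assume \emph{(H1)} and \emph{(H2)}. Let $\e_\ell\to0$, and let $u_\ell$ minimize $E_{\e_\ell}(\cdot;\Omega)$ with respect to its own boundary values. Suppose that $\sup_\ell E_{\e_\ell}(u_\ell;\Omega)<\infty$ and $u_\ell\to u_\star$ in $L^2(\Omega)$.
\begin{itemize}
\item[(i)] \emph{Interior.} For every $m$ we have $u_\ell\to u_\star$ in $C^m_{loc}(\Omega\setminus\Sing)$. Moreover $\dist(u_\ell,\N)=O(\e_\ell^2)$ locally uniformly in $\Omega\setminus\Sing$.
\item[(ii)] \emph{Strong anchoring.} If $u_\ell=u_b$ on $\partial\Omega$ for a fixed $u_b\in C^2(\partial\Omega;\N)$, then $u_\ell\to u_\star$ in $C^{1,\beta}_{loc}(\overline\Omega\setminus\Sing)$ for every $\beta<1$.
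\item[(iii)] \emph{Weak anchoring.} If $u_\ell$ minimizes $F_{\e_\ell}$ and \emph{(H3)} holds, then $u_\ell\to u_\star$ in $C^{0,\beta}_{loc}(\overline\Omega\setminus\Sing)$ for every $\beta<1$.
\end{itemize}
In \emph{(ii)} and \emph{(iii)}, on every compact subset of $\overline\Omega\setminus\Sing$ the densities $e_{\e_\ell}(u_\ell)$ are uniformly bounded for large $\ell$. In particular the maps $u_\ell$ are uniformly Lipschitz there.
\end{thm}

Theorem~\ref{t:main} is a consequence of a small energy estimate, Theorem~\ref{t:lip}. On a small cube $\Q_r$ of half-side $r\geq\e$, that estimate reads
\[
r^{2-n}E_\e(u;\Q_r)\ll1\quad\Longrightarrow\quad\sup_{\Q_{r/8}}e_\e(u)\leq Cr^{-n}E_\e(u;\Q_r).
\]
At the boundary, the anchoring energy enters the smallness condition and a constant is added to the right-hand side.

\begin{rem}
If (A3a) happens to hold, the inequality in (H3) is not needed. Take a closed ball that contains $U$ and all values of the maps $u_\ell$. Set $f=+\infty$ outside it, and multiply $g$ by a cut-off in $z$ equal to $1$ on it. The maps $u_\ell$ remain minimizers, and (H2), (H3) now hold. Thus Theorem~\ref{t:main} covers all cases of \cite[Theorem~1.2]{CL}, in the bounded energy regime studied there.
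\end{rem}

\begin{rem}
The boundary statements cannot be raised to $C^2$ in (ii) or to $C^1$ in (iii). Take $W=\abs{\nabla u}^2$ and $f=(1-\abs u^2)^2$. Under strong anchoring $\Delta u_\ell=0$ on $\partial\Omega$, whereas $\abs{\Delta u_\star}=\abs{\nabla u_\star}^2>0$ at regular boundary points where $u_b$ has nonzero gradient; this observation is in \cite{BBH}. Under weak anchoring with $g=\abs u^2$, the limit is a constant unit vector, whereas $\partial_\nu u_\ell=-u_\ell$ on $\partial\Omega$.
\end{rem}

One might hope to remove (A3a) by proving it. In the isotropic case it holds as soon as $\nabla f$ and $\nabla_zg$ point outwards at infinity. Our second result shows that anisotropy can destroy it, even for a fixed $\e$.

\begin{thm}\label{t:example}
Let $n\geq20$ and $\Omega=B_1$. There exist $k$, a positive definite quadratic form $W(\nabla u)$ with constant coefficients, and smooth functions $f,g$ satisfying \emph{(H2)}, \emph{(H3)} and
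\[
f\lesssim1+\abs z^4,\quad g\lesssim1+\abs z^2,\qquad z\cdot\nabla f>0,\quad z\cdot\nabla_zg>0\quad\text{for large }\abs z,
\]
with the following property. For every small $\e>0$, the functional $F_\e(\cdot;B_1)$ has a unique minimizer $u_\e$, and $u_\e\notin L^\infty(B_1)$. As $\e\to0$, these maps converge strongly in $H^1$ to a map with singular set $\{0\}$.
\end{thm}

Theorem~\ref{t:main} applies to this family, while both (A3a) and (A3b) fail. We do not know the lowest dimension in which such an example exists.

The proof of Theorem~\ref{t:main} differs from that of \cite{CL} in not separating the scales above and below $\e$. Near a point of $\N$ there are coordinates in which $f(y)=\abs{Py}^2$, with $P$ an orthogonal projection. Every blow-up is then described by the linear system
\begin{equation}\label{eq:penalized}
-\dv(A_0\nabla h)+\kappa^2Ph=0,
\end{equation}
and we prove Lipschitz estimates for it that are uniform in $\kappa\in(0,\infty)$, including at the boundary. The behavior of $f$ away from $\N$ never enters. Our variations move only those values of $u$ that are close to $\N$, and our competitors take only values that are close to $\N$ or are already taken by $u$.

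Several of the tools are borrowed. Energy decay by a hybrid inequality and a blow-up is the method of Hardt, Kinderlehrer and Lin \cite{HKL}. The competitors follow the cell-by-cell construction of Luckhaus \cite{Lu}, which was adapted to energies with a potential in \cite{Ca,CL}. The telescoping argument in Lemma~\ref{l:schauder} follows Wang's proof of the Schauder estimates \cite{Wa}. Proving minimality by convexity and Hardy's inequality, as in Section~\ref{s:example}, is a familiar device; see for instance \cite{INSZ}.

\subsection*{Landau--de Gennes energies}

The potential in \eqref{eq:LdG} satisfies (H2), see \cite{NZ,CL}. We obtain the following strengthening of \cite[Theorem~1.4]{CL}, with no assumption on $\norm{Q_\e}_{L^\infty}$.

\begin{thm}\label{t:LdG}
Let $\Omega\subset\R^3$, and let $L_1,L_2,L_3$ make $W_{LdG}$ positive definite. Let $Q_\e$ minimize the Landau--de Gennes energy under one of the following boundary conditions:
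\begin{itemize}
\item[a)] strong anchoring, with a $C^2$ datum that extends to a map in $H^1(\Omega;\N)$;
\item[b)] weak anchoring, with a density satisfying \emph{(H3)}.
\end{itemize}
Then along a subsequence $Q_\e\to Q_\star$ in $C^\infty_{loc}(\Omega\setminus\Sing)$. For all $\beta<1$ the convergence holds in $C^{1,\beta}_{loc}(\overline\Omega\setminus\Sing)$ in case \emph{a)}, and in $C^{0,\beta}_{loc}(\overline\Omega\setminus\Sing)$ in case \emph{b)}.
\end{thm}

The extension to the singular potential of Ball and Majumdar \cite{BM} is raised as a question in \cite{CL}. That potential is infinite outside the set of physical $Q$-tensors, and it satisfies (H2) whenever its minimum is attained on a nondegenerate manifold. Theorem~\ref{t:main} then applies. One may also add the cubic term $L_4Q_{lk}\partial_lQ_{ij}\partial_kQ_{ij}$, provided $W$ stays uniformly positive on physical tensors, since $W$ can be redefined freely where $f=+\infty$.

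Section~\ref{s:decay} proves energy decay and H\"older bounds. Section~\ref{s:lip} derives the gradient estimates and Theorems~\ref{t:main} and~\ref{t:LdG}. Section~\ref{s:example} constructs the unbounded minimizers. Two appendices contain the proofs of the comparison lemma and of the estimates for \eqref{eq:penalized}.

\section{Energy decay}\label{s:decay}

We treat three local situations together: the interior (I), strong anchoring (D) and weak anchoring (W). Let $H=\R^n$ in case (I), and $H=\{x_n>0\}$ otherwise. Write $x=(x',x_n)$ and
\[
\Q_r(x)=x+(-r,r)^n,\qquad D_r(x)=\Q_r(x)\cap H,\qquad\Gamma_r(x)=\Q_r(x)\cap\partial H.
\]
The center is omitted when it is $0$. The mean of $u$ over $D_r(x)$ is $u_{x,r}$.

A \emph{model problem} with parameters $\e>0$ and $\tau\in(0,1]$ consists of a potential satisfying (H2) and the following data.
\begin{itemize}
\item[(M1)] A tensor $A$ satisfying (H1) on $D_1$, with $\abs{\nabla_zA}\leq\Lambda$ and $\abs{\nabla_xA}\leq\Lambda\tau$ on $D_1\times U$.
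\item[(M2)] In case (D), a $C^2$ map $u_b\colon\Gamma_1\to\N$ with $\abs{\nabla u_b}+\abs{\nabla^2u_b}\leq\Lambda\tau$.
\item[(M3)] In case (W), a $C^2$ density $g\geq0$ with $\norm g_{C^2(\Gamma_1\times U)}\leq\Lambda\tau$ and $g(x,z)\leq\Lambda(\tau+\tau\abs z^2+g(\tilde x,z))$. In the other cases $g=0$.
\end{itemize}
For $u\in H^1(D_1;\R^k)$ set
\[
\Theta(x,r)=r^{2-n}\Big(\int_{D_r(x)}e_\e(u)+\int_{\Gamma_r(x)}g(\cdot,u)\Big),\qquad\Phi(x,r)=\Theta(x,r)+\tau r.
\]
We call $u$ a \emph{minimizer} if $\Theta(0,1)$ is finite and cannot be lowered by changing $u$ in a compact subset of $\Q_1$. In case (D), both $u$ and its competitors must equal $u_b$ on $\Gamma_1$. Constants, including those hidden in $\lesssim$, depend only on $n,k,\Lambda,f,U$ unless we say otherwise. They never depend on $\e$ or $\tau$.

Call $(x,r)$ \emph{centered} if $\Q_r(x)\subset\Q_1$ and either $\Q_r(x)\subset H$ or $x\in\partial H$. In that case $u(x+r\,\cdot)$ is a minimizer of a model problem with parameters $\e/r$ and $\tau r$, which is of type (I) if $\Q_r(x)\subset H$. The quantities $\Theta$ and $\Phi$ are invariant under this rescaling.

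The original problem reduces to a model problem near any point of $\overline\Omega$. Where $\Omega=\{x_n>\psi(x')\}$, use the change of variables $x\mapsto(x',x_n-\psi(x'))$. Its Jacobian is $1$, so the potential term is unchanged, and the surface element can be absorbed in $g$. Dilating a small cube of half-side $r$ then gives (M1)--(M3) with $\tau=r$ and a larger $\Lambda$.

The aim of this section is the following H\"older estimate.

\begin{thm}\label{t:holder}
There exist $\delta,\alpha\in(0,1)$ such that the following holds. If $u$ is a minimizer with $\e\leq1$ and $\Phi(0,1)\leq\delta^2$, then for some $z_0\in\N$,
\[
\norm{u-z_0}^2_{C^\alpha(\overline D_{3/4})}+\sup_{x\in D_{3/4},\ r\leq1/4}r^{2-n-2\alpha}\int_{D_r(x)}\abs{\nabla u}^2\lesssim\Phi(0,1).
\]
\end{thm}

\subsection{Normal coordinates and two lemmas}

In local coordinates $(y',y'')$ with $\N=\{y''=0\}$, Taylor's formula gives $f=S(y)y''\cdot y''$ with $S$ smooth, symmetric and positive definite. Replacing $y''$ by $S(y)^{1/2}y''$ turns $f$ into $\abs{y''}^2$; this is the Morse--Bott lemma. By compactness of $\N$ there is therefore $\eta>0$ with the following property. For each $z_0\in\N$ there are an orthogonal projection $P$ and a diffeomorphism $\Psi$, from a ball centered at $0$ onto a subset of $U$ containing $B_{4\eta}(z_0)$, such that
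\begin{equation}\label{eq:chart}
\Psi(0)=z_0,\qquad f(\Psi(y))=\abs{Py}^2.
\end{equation}
The Lipschitz constants and all derivatives of $\Psi$ and $\Psi^{-1}$ are bounded uniformly in $z_0$. We also note that $f\gtrsim\min(1,\dist^2(\cdot,\N))$.

Let $0\leq\zeta\leq1$ be a standard cut-off supported in $B_{2\eta}(z_0)$ and equal to $1$ on $B_\eta(z_0)$. Define on all of $\R^k$
\[
\chi=\zeta\,\Psi^{-1},\qquad T=\zeta\,D\Psi\circ\Psi^{-1}.
\]
By \eqref{eq:chart} we have $\abs{P\chi}^2\leq f$, and $\nabla f\cdot T\xi=2P\chi\cdot\xi$ on $U$ for all $\xi\in\R^k$.

A \emph{test function} on $D_r(x)$ is an element of $C_c^\infty(D_r(x);\R^k)$ in cases (I) and (D). In case (W) it is the restriction of an element of $C_c^\infty(\Q_r(x);\R^k)$. Let $X_r(x)$ be the closure of the test functions in $H^1$. In all cases $\norm\varphi_{L^2}\lesssim r\norm{\nabla\varphi}_{L^2}$ on $X_r(x)$.

The variation $u+tT(u)\varphi$ changes $u$ only where its values lie in a compact subset of $U$, so the energy is differentiable along it. With $\kappa=1/\e$, every minimizer thus satisfies
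\begin{equation}\label{eq:EL}
\int_{D_1}A(x,u)\nabla u\cdot T(u)\nabla\varphi+\kappa^2P\chi(u)\cdot\varphi=\int_{D_1}G\cdot\varphi+\int_{\Gamma_1}q\cdot\varphi
\end{equation}
for all test functions $\varphi$. Here $G$ collects the terms containing $\nabla T$ and $\nabla_zA$. It is quadratic in $\nabla u$ with coefficients smooth in $(x,u)$, and
\[
\abs G\lesssim\abs{\nabla u}^2,\qquad q=-\tfrac12T(u)^t\nabla_zg(x,u),\qquad\abs q\lesssim\tau.
\]

The first lemma is a hybrid inequality, proved in Appendix~\ref{a:comparison}.

\begin{lem}\label{l:comparison}
There exist $c_0,C>0$ such that the following holds for every $\e>0$ and every minimizer $u$. Let $r\leq1$ with $\tau r\leq c_0$, and let $z\in\R^k$ with $\dist(z,\N)\leq\eta$. In case \emph{(D)} assume $z=u_b(0)$. Set $m^2=\fint_{D_r}(\abs{u-z}-\eta)_+^2$. If $m\,(m+\Theta(0,r)^{1/2})\leq c_0$, then
\[
\Theta(0,r/2)\leq\frac14\Theta(0,r)+C\Big(\fint_{D_r}\abs{u-z}^2+\frac{r^2}{\e^2}f(z)+\tau r\Big).
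\]
\end{lem}

The second lemma concerns the linear system and is proved in Appendix~\ref{a:linear}. For $\kappa>0$ and a constant symmetric tensor $A_0$, write
\begin{equation}\label{eq:VB}
Vw=(\nabla w,\kappa Pw),\qquad\mathcal B(w,\varphi)=\int A_0\nabla w\cdot\nabla\varphi+\kappa^2Pw\cdot\varphi.
\end{equation}

\begin{lem}\label{l:linear}
Let $L^{-1}\leq A_0\leq L$, $x\in\overline H$, $r>0$ and $J_0\in\R^{k\times n}$. Let $h\in H^1(D_r(x))$ satisfy $\mathcal B(h,\varphi)=\int J_0\cdot\nabla\varphi$ for all $\varphi\in X_r(x)$. In case \emph{(D)} assume $h=0$ on $\Gamma_r(x)$. Then
\[
\sup_{D_{r/2}(x)}\abs{Vh}\leq C\Big(\fint_{D_r(x)}\abs{Vh}^2\Big)^{1/2}+C\abs{J_0}.
\]
In cases \emph{(I)} and \emph{(D)}, the same bound holds for $r\sup_{D_{r/2}(x)}\abs{\nabla^2h}$. The constant depends only on $n,k,L$, and not on $\kappa$.
\end{lem}

\subsection{Energy decay at all scales}

There is no restriction on $\e$ in the next lemma, so it can be iterated indefinitely.

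\begin{lem}\label{l:decay}
There exist $\theta\in(0,1/4]$ and $\delta_0>0$ such that, for every $\e>0$ and every minimizer,
\[
\Phi(0,1)^{1/2}+\dist(u_{0,1},\N)\leq\delta_0\quad\Longrightarrow\quad\Phi(0,\theta)\leq\frac12\Phi(0,1).
\]
\end{lem}

\begin{proof}
Consider minimizers $u_\ell$ of model problems of one type, with arbitrary $\e_\ell=1/\kappa_\ell$, such that
\[
\delta_\ell^2:=\Phi_\ell(0,1)\to0,\qquad\bar u_\ell:=(u_\ell)_{0,1}\to z_0\in\N.
\]
We show that, along a subsequence and with $C_1$ independent of the sequence,
\begin{equation}\label{eq:claim}
\limsup_{\ell\to\infty}\delta_\ell^{-2}\Phi_\ell(0,2^{-i})\leq C_12^{-i}\qquad\text{for every }i\geq1.
\end{equation}
The lemma then follows by contradiction, with $\theta=2^{-i}\leq1/4$ chosen so that $C_1\theta\leq1/4$.

\emph{Step 1: approximation by a linear solution.} We have $\tau_\ell\leq\delta_\ell^2$ and $u_\ell\to z_0$ in $H^1$. Use the chart at $z_0$ and set $v_\ell=\chi(u_\ell)$. Let $V_\ell,\mathcal B_\ell$ be given by \eqref{eq:VB}, with $\kappa=\kappa_\ell$ and the tensor
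\[
A^0_\ell\xi\cdot\xi'=A_\ell(0,z_0)T(z_0)\xi\cdot T(z_0)\xi'.
\]
Then $v_\ell\to0$ in $L^2$ and $\norm{V_\ell v_\ell}_{L^2}\lesssim\delta_\ell$.

In case (D), the trace theorem and (M2) show that $u_{b,\ell}\to z_0$ uniformly. We then set $b_\ell(x)=\Psi^{-1}(u_{b,\ell}(x'))$, so that $Pb_\ell=0$, $\abs{\nabla b_\ell}\lesssim\delta_\ell^2$, and $v_\ell=b_\ell$ on $\Gamma_1$. In the other cases set $b_\ell=0$.

Since $T(z_0)D\chi(z_0)$ is the identity,
\[
\abs{A_\ell(x,u_\ell)\nabla u_\ell\cdot T(u_\ell)\nabla\varphi-A_\ell^0\nabla v_\ell\cdot\nabla\varphi}\lesssim(\tau_\ell+\abs{u_\ell-z_0})\abs{\nabla u_\ell}\abs{\nabla\varphi}.
\]
Indeed, this follows from (M1) where $\abs{u_\ell-z_0}\leq\eta$, and from the boundedness of all coefficients elsewhere. The right-hand side of \eqref{eq:EL} is $O(\delta_\ell^2)$. Hence
\begin{equation}\label{eq:almost}
\mathcal B_\ell(v_\ell-b_\ell,\varphi)=o(\delta_\ell)\qquad\text{for each test function }\varphi.
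\end{equation}

Let $h_\ell$ minimize $\mathcal B_\ell(h,h)$ in $v_\ell-b_\ell+X_1$. Then $\norm{V_\ell h_\ell}_{L^2}\lesssim\delta_\ell$. The maps $w_\ell=(v_\ell-b_\ell-h_\ell)/\delta_\ell\in X_1$ satisfy $\norm{V_\ell w_\ell}_{L^2}\lesssim1$ and, by \eqref{eq:almost}, $\mathcal B_\ell(w_\ell,\varphi)\to0$. Pass to a subsequence with $w_\ell\rightharpoonup w$ in $X_1$, $A_\ell^0\to A^0$ and $\kappa_\ell\to\kappa\in[0,\infty]$.

If $\kappa<\infty$, then $\int A^0\nabla w\cdot\nabla\varphi+\kappa^2Pw\cdot\varphi=0$ for all $\varphi\in X_1$. If $\kappa=\infty$, then $Pw=0$, and $\int A^0\nabla w\cdot\nabla\varphi=0$ for all $\varphi\in X_1$ with $P\varphi=0$. In both cases we may take $\varphi=w$, and we find $w=0$. By Rellich's theorem,
\begin{equation}\label{eq:L2close}
\norm{v_\ell-b_\ell-h_\ell}_{L^2(D_1)}=o(\delta_\ell).
\end{equation}

\emph{Step 2: return to $u_\ell$.} Let $y_\ell=h_\ell(0)+b_\ell(0)$. Lemma~\ref{l:linear} gives $\abs{V_\ell h_\ell}\lesssim\delta_\ell$ on $D_{1/2}$. Together with \eqref{eq:L2close}, this shows that for each fixed $r\leq1/2$,
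\[
\fint_{D_r}\abs{v_\ell-y_\ell}^2\leq Cr^2\delta_\ell^2+o(\delta_\ell^2),\qquad\kappa_\ell^2\abs{Py_\ell}^2\lesssim\delta_\ell^2.
\]
In particular $y_\ell\to0$. The points $z_\ell=\Psi(y_\ell)$ tend to $z_0$ and satisfy $\e_\ell^{-2}f(z_\ell)\lesssim\delta_\ell^2$. In case (D) we have $h_\ell(0)=0$, so $z_\ell=u_{b,\ell}(0)$.

Where $\abs{u_\ell-z_0}\leq\eta$ we have $\abs{u_\ell-z_\ell}\lesssim\abs{v_\ell-y_\ell}$. Elsewhere, for large $\ell$, we have $\abs{u_\ell-z_\ell}^2\lesssim\abs{u_\ell-\bar u_\ell}^p$ with $p=2+2/n$. By the Sobolev--Poincar\'e inequality, the integral of the latter is $O(\delta_\ell^p)=o(\delta_\ell^2)$. Thus
\[
\fint_{D_r}\abs{u_\ell-z_\ell}^2\leq Cr^2\delta_\ell^2+o(\delta_\ell^2).
\]
For fixed $r=2^{-i}$ and large $\ell$, Lemma~\ref{l:comparison} applies with $z=z_\ell$. Therefore the numbers $a_i=\limsup_\ell\delta_\ell^{-2}\Theta_\ell(0,2^{-i})$ satisfy
\[
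a_1\leq2^{n-2},\qquad a_{i+1}\leq\tfrac14a_i+C2^{-i}.
\]
By induction $a_i\lesssim2^{-i}$. Since $\tau_\ell\leq\delta_\ell^2$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{H\"older regularity}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
Define $\alpha$ by $\theta^{2\alpha}=1/2$. We first claim that there is $\delta_1>0$ such that, if $(x,R)$ is centered and $\Phi(x,R)^{1/2}+\dist(u_{x,R},\N)\leq\delta_1$, then
\begin{equation}\label{eq:iterate}
\Phi(x,r)\lesssim(r/R)^{2\alpha}\Phi(x,R),\qquad\abs{u_{x,r}-u_{x,R}}\lesssim\Phi(x,R)^{1/2}\qquad(0<r\leq R).
\end{equation}
Suppose that $\Phi(x,\theta^iR)\leq2^{-i}\Phi(x,R)$ for all $i\leq j$. Poincar\'e's inequality gives
\[
\abs{u_{x,\theta^jR}-u_{x,R}}\lesssim\sum_{i<j}2^{-i/2}\Phi(x,R)^{1/2}\lesssim\Phi(x,R)^{1/2}.
\]
If $\delta_1$ is small, Lemma~\ref{l:decay} therefore applies at radius $\theta^jR$ and gives the bound for $j+1$. This proves \eqref{eq:iterate} for the radii $\theta^jR$, and hence for all radii.

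Let $s^2=\Phi(0,1)$. Since $\e\leq1$, we have $\int_{D_1}(f(u)+\abs{u-u_{0,1}}^2)\lesssim s^2$. Evaluating the integrand at a suitable point shows that $\abs{u_{0,1}-z_0}\lesssim s$ for some $z_0\in\N$, if $\delta$ is small. We show that
\begin{equation}\label{eq:allpoints}
\Phi(x,r)\lesssim s^2r^{2\alpha},\qquad\abs{u_{x,r}-z_0}\lesssim s\qquad(x\in D_{3/4},\ r\leq1/4).
\end{equation}
This is clear for $r\geq1/8$. If $\Q_{1/8}(x)\subset H$, it follows from \eqref{eq:iterate} with $R=1/8$. Otherwise apply \eqref{eq:iterate} at $\hat x=(x',0)$ with $R=1/4$. For $x_n\leq r\leq1/8$ we have $D_r(x)\subset D_{2r}(\hat x)$, and \eqref{eq:allpoints} follows for these radii. For $r<x_n$, apply \eqref{eq:iterate} to the centered pair $(x,x_n)$. The theorem now follows from \eqref{eq:allpoints} and Morrey's Dirichlet growth theorem.
\end{proof}

\section{Interior and boundary estimates}\label{s:lip}

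We now prove the small energy estimate in its final form.

\begin{thm}\label{t:lip}
There exists $\delta>0$ such that every minimizer of a model problem with $\e\leq1$ and $\Phi(0,1)\leq\delta^2$ has the following properties.
\begin{itemize}
\item[(a)] $\sup_{D_{1/8}}e_\e(u)\lesssim\int_{D_1}e_\e(u)+\tau^2$. In case \emph{(I)} the term $\tau^2$ can be omitted.
\item[(b)] In cases \emph{(I)} and \emph{(D)}, $\norm u_{C^{1,\beta}(\overline D_{1/8})}\leq C_\beta$ for every $\beta<1$.
\item[(c)] In case \emph{(I)}, $\norm u_{C^m(\overline D_{1/8})}+\e^{-2}\sup_{D_{1/8}}\dist(u,\N)\leq C_m$ for every $m$. Here $C_m$ also depends on bounds for finitely many derivatives of $A$ on $D_1\times U$.
\end{itemize}
\end{thm}

\subsection{Schauder estimates independent of the penalization}

\begin{lem}\label{l:schauder}
Let $\beta\in(0,1)$, $R\leq1/2$, $L\geq1$, $K\geq0$ and $\kappa>0$. On $D_{2R}$, let $a$ be a symmetric tensor field and $J$ a matrix field with
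\[
L^{-1}\leq a\leq L,\qquad[a]_{C^\beta}\leq L,\qquad\norm J_{C^\beta}\leq K.
\]
Let $w\in H^1(D_{2R})$, with $w=0$ on $\Gamma_{2R}$ in case \emph{(D)}. Suppose that for all $x\in D_R$, $r\leq R$ and all test functions $\varphi$ on $D_r(x)$,
\begin{equation}\label{eq:hyp}
\abs{\int(a\nabla w-J)\cdot\nabla\varphi+\kappa^2Pw\cdot\varphi}\leq Lr^\beta\big(\norm{\nabla w}_{L^2(D_r(x))}+Kr^{n/2}\big)\norm{\nabla\varphi}_{L^2}.
\end{equation}
Then
\[
\norm{Vw}_{L^\infty(D_R)}\leq C\big(\norm{Vw}_{L^2(D_{2R})}+K\big).
\]
In cases \emph{(I)} and \emph{(D)}, the same bound holds for $[\nabla w]_{C^\beta(D_R)}$. The constant depends only on $n,k,\beta,R,L$.
\end{lem}

\begin{proof}
By density, \eqref{eq:hyp} holds on $X_r(x)$. Fix $x\in D_R$ and define $\mathcal B$ with $A_0=a(x)$. For $j\geq0$ set
\[
r_j=2^{-j}R,\qquad D^j=D_{r_j}(x),\qquad M_j=K+\Big(\fint_{D^j}\abs{Vw}^2\Big)^{1/2}.
\]
Note that $M_{j+1}\lesssim M_j$. Let $h_j\in w+X_{r_j}(x)$ solve $\mathcal B(h_j,\varphi)=\int J(x)\cdot\nabla\varphi$ for all $\varphi\in X_{r_j}(x)$. Testing this equation and \eqref{eq:hyp} with $w-h_j$, and using the H\"older continuity of $a$ and $J$, we get
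\begin{equation}\label{eq:compare}
\Big(\fint_{D^j}\abs{V(w-h_j)}^2\Big)^{1/2}\lesssim r_j^\beta M_j.
\end{equation}
The difference $h_{j+1}-h_j$ solves the homogeneous problem in $D^{j+1}$. Lemma~\ref{l:linear} therefore gives
\[
\sup_{D^1}\abs{Vh_0}\lesssim M_0,\qquad\sup_{D^{j+2}}\abs{V(h_{j+1}-h_j)}\lesssim r_j^\beta M_j.
\]
On $D^{m+1}$ write $w=(w-h_m)+h_0+\sum_{j<m}(h_{j+1}-h_j)$. It follows that
\[
M_{m+1}\leq CM_0+C\sum_{j\leq m}r_j^\beta M_j.
\]
Since $\sum r_j^\beta<\infty$, the discrete Gronwall inequality gives $M_m\lesssim M_0$ for all $m$. This bounds $Vw$ at its Lebesgue points.

In cases (I) and (D), the second derivative estimate in Lemma~\ref{l:linear} yields
\[
\sup_{D^{m+1}}\abs{\nabla^2h_m}\lesssim M_0\Big(1+\sum_{j<m}r_j^{\beta-1}\Big)\lesssim M_0r_m^{\beta-1}.
\]
With \eqref{eq:compare} we obtain $\fint_{D^{m+1}}\abs{\nabla w-\nabla h_m(x)}^2\lesssim M_0^2r_m^{2\beta}$. Campanato's criterion concludes the proof.
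\end{proof}

We prepare the application of this lemma. Let $u$ be as in Theorem~\ref{t:lip}. For small $\delta$, Theorem~\ref{t:holder} shows that $u(\overline D_{3/4})\subset B_\eta(z_0)$. The map $v=\Psi^{-1}(u)$ is then bounded in $C^\alpha(\overline D_{3/4})$, and $e_\e(u)$ is comparable to $\abs{Vv}^2$. For test functions on $D_{3/4}$, equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:ELchart}
\int a\nabla v\cdot\nabla\varphi+\kappa^2Pv\cdot\varphi=\int G\cdot\varphi+\int_{\Gamma_{3/4}}q\cdot\varphi,
\end{equation}
where $a\xi\cdot\xi'=A(x,u)D\Psi(v)\xi\cdot D\Psi(v)\xi'$. The tensor $a$ is uniformly elliptic and bounded in $C^\alpha$.

The quadratic term is controlled by an argument of Morrey \cite[Chapter~5]{Mo}. Let $x\in D_{3/8}$ and $r\leq3/8$, and let $\varphi$ be a test function on $D=D_r(x)$. The set $D$ is a box with comparable sides, and $\varphi$ vanishes on one of its faces. So $\abs{\varphi(p)}\lesssim\int_D\abs{\nabla\varphi(p')}\abs{p-p'}^{1-n}dp'$ for $p\in D$, and by Cauchy--Schwarz,
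\[
\abs{\varphi(p)}^2\lesssim r^\alpha\int_D\abs{\nabla\varphi(p')}^2\abs{p-p'}^{2-n-\alpha}\,dp'.
\]
Summing the growth bound of Theorem~\ref{t:holder} over dyadic shells about $p'$ gives
\[
\int_D\abs{\nabla v(p)}^2\abs{p-p'}^{2-n-\alpha}\,dp\lesssim r^\alpha.
\]
Hence $\int_D\abs{\nabla v}^2\abs\varphi^2\lesssim r^{2\alpha}\int_D\abs{\nabla\varphi}^2$, and
\begin{equation}\label{eq:morrey}
\int_D\abs G\abs\varphi\lesssim r^\alpha\norm{\nabla v}_{L^2(D)}\norm{\nabla\varphi}_{L^2(D)}.
\end{equation}

\subsection{Interior regularity}

\begin{proof}[Proof of Theorem~\ref{t:lip} in case \emph{(I)}]
By \eqref{eq:ELchart} and \eqref{eq:morrey}, Lemma~\ref{l:schauder} applies with $w=v$, $J=0$, $K=0$, $\beta=\alpha$ and $R=3/8$. This proves (a), on the larger cube $D_{3/8}$.

On that cube $a$ is now uniformly Lipschitz and $\abs G\lesssim1$. Poincar\'e's inequality gives
\begin{equation}\label{eq:Gbounded}
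\int_{D_r(x)}\abs G\abs\varphi\lesssim r^{1+n/2}\norm{\nabla\varphi}_{L^2}.
\end{equation}
So the lemma applies again with $R=3/16$, any $\beta<1$, and $K$ a constant. This proves (b).

For fixed $\e$, classical Schauder theory now shows that $v$ is smooth. We prove (c) by induction, shrinking the cube slightly at each step. Suppose that $v$ is bounded in $C^{m,1/2}$ uniformly in $\e$, for some $m\geq1$. Then $a$ is bounded in $C^{m,1/2}$ and $G$ in $C^{m-1,1/2}$. For $\abs\gamma=m$, the map $w=\partial^\gamma v$ solves
\[
-\dv(a\nabla w)+\kappa^2Pw=-\dv J
\]
with $J$ bounded in $C^{0,1/2}$. Indeed, $J$ consists of the commutator $\partial^\gamma(a\nabla v)-a\nabla w$ and of a derivative of order $m-1$ of $G$, up to signs. Testing with $w$ times the square of a cut-off bounds $Vw$ locally in $L^2$ by $\norm w_{L^2}+\norm J_{L^2}$. Lemma~\ref{l:schauder}, applied on small cubes, then bounds $\nabla w$ in $C^{0,1/2}$. This completes the induction. Finally,
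\[
\dist(u,\N)\lesssim\abs{Pv}=\e^2\abs{\dv(a\nabla v)+G}\leq C\e^2.\qedhere
\]
\end{proof}

\subsection{The strong anchoring case}

\begin{proof}[Proof of Theorem~\ref{t:lip} in case \emph{(D)}]
Let $b(x)=\Psi^{-1}(u_b(x'))$ and $w=v-b$. Then $Pb=0$, $\norm{\nabla b}_{C^1}\lesssim\tau$, and $w=0$ on $\Gamma_{3/4}$. With $J=-a\nabla b$, equation \eqref{eq:ELchart} reads
\[
\int(a\nabla w-J)\cdot\nabla\varphi+\kappa^2Pw\cdot\varphi=\int G\cdot\varphi.
\]
We have $\norm J_{C^\alpha}\lesssim\tau$ and $\norm{\nabla v}_{L^2(D_r(x))}\leq\norm{\nabla w}_{L^2(D_r(x))}+C\tau r^{n/2}$. By \eqref{eq:morrey}, Lemma~\ref{l:schauder} applies with $\beta=\alpha$, $K=C\tau$ and $R=3/8$. This gives (a) on $D_{3/8}$. There $a$ and $J$ are now uniformly Lipschitz and \eqref{eq:Gbounded} holds. A second application, with $R=3/16$ and any $\beta<1$, gives (b).
\end{proof}

\subsection{Weak anchoring}

\begin{proof}[Proof of Theorem~\ref{t:lip} in case \emph{(W)}]
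By (M3) and Theorem~\ref{t:holder}, $\norm q_{C^\alpha(\Gamma_{3/4})}\lesssim\tau$. Let $J(x)=-q(x')\otimes e_n$. Integration in $x_n$ shows that $\int_{\Gamma_{3/4}}q\cdot\varphi=\int J\cdot\nabla\varphi$ for every test function on $D_{3/4}$. By \eqref{eq:ELchart} and \eqref{eq:morrey}, Lemma~\ref{l:schauder} applies with $w=v$, $\beta=\alpha$, $K=C\tau$ and $R=3/8$. This gives (a).
\end{proof}

\subsection{Convergence away from the singular set}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The energy bound implies that $u_\ell\rightharpoonup u_\star$ in $H^1$ and that $u_\star\in\N$ almost everywhere. In (iii), comparison with a constant in $\N$ also bounds $F_{\e_\ell}(u_\ell;\Omega)$.

Let $x_0\in\overline\Omega\setminus\Sing$, with $x_0\in\Omega$ in (i). In fixed coordinates centered at $x_0$, the maps $u_\ell$ are minimizers of model problems with fixed data and fixed $\tau$. We still write $\e_\ell\to0$ for the other parameter. Set
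\[
z=u_\star(0)\in\N,\qquad\omega(r)=\sup_{D_r}\abs{u_\star-z},\qquad\Theta_\infty(r)=\limsup_{\ell\to\infty}\Theta_\ell(0,r)<\infty.
\]
Then $\omega(r)\to0$ as $r\to0$. In case (D), $u_\star$ has trace $u_b$, so $z=u_b(0)$.

Fix $r$ with $\omega(r)\leq\eta$ and $\tau r\leq c_0$. Then $(\abs{u_\ell-z}-\eta)_+\to0$ in $L^2(D_r)$, while $\Theta_\ell(0,r)$ stays bounded. So Lemma~\ref{l:comparison} applies for large $\ell$, and
\[
\Theta_\infty(r/2)\leq\tfrac14\Theta_\infty(r)+C(\omega(r)^2+\tau r).
\]
Consequently $\Theta_\infty(2^{-i})\to0$, and there is $r>0$ with $\Theta_\infty(r)+\tau r<\delta^2$. For large $\ell$ we have $\e_\ell\leq r$, and Theorem~\ref{t:lip} applies to $u_\ell(r\,\cdot)$. Its bounds hold on a fixed neighborhood of $x_0$. A finite covering and the Arzel\`a--Ascoli theorem give all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LdG}]
Comparison with a fixed $\N$-valued map bounds the energies. By (H2) and Poincar\'e's inequality, $(Q_\e)$ is bounded in $H^1$. A subsequence converges in $L^2$, and Theorem~\ref{t:main} applies.
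\end{proof}

\begin{rem}
The singular set remains small under (H1) and (H2) alone. Let $\mu$ be a weak limit of the energy measures. By Theorem~\ref{t:lip}, $\liminf_{r\to0}r^{2-n}\mu(\overline B_r(x))$ is bounded below by a positive constant on $\Sing\cap\Omega$. Hence $\mathcal H^{n-2}(\Sing\cap\Omega)<\infty$, and in (ii) and (iii) the same holds for $\Sing$. We do not address the optimal dimension of $\Sing$.
\end{rem}

\section{Unbounded minimizers}\label{s:example}

In this section we prove Theorem~\ref{t:example}. Let $n\geq20$. The unknown is a pair $u=(Q,s)$, with $Q$ a traceless symmetric $n\times n$ matrix and $s\in\R$. The elastic density is
\[
W=\abs{\nabla Q}^2+\abs{\nabla s+\dv Q}^2,
\]
which is positive definite. With $r=\abs x$, set
\[
\omega=\frac{x\otimes x}{r^2}-\frac In,\qquad\sigma=\abs\omega^2=\frac{n-1}n,\qquad\mu=4n-2,\qquad c=\frac{\sigma(n-2)}2-\frac34.
\]
The minimizer will be
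\begin{equation}\label{eq:ueps}
u_\e=(Q_\e,s_\e)=\big((1+t)\,\omega,\ c\,t\big),\qquad t=\frac{\e^2}{r^2}.
\end{equation}
It is unbounded. Since $n>6$, it belongs to $H^1(B_1)$ and converges in $H^1$ to $(\omega,0)$.

For radial $\rho$ one has
\[
\dv(\rho\omega)=\sigma\Big(\rho'+\frac{n\rho}r\Big)\frac xr,\qquad\Delta(\rho\omega)=\Big(\Delta\rho-\frac{2n\rho}{r^2}\Big)\omega.
\]
Let $X=\nabla s_\e+\dv Q_\e$, and let $(\nabla X)^\circ$ be the traceless part of the symmetric matrix $\nabla X$. The formulas above give
\begin{align*}
X&=r^{-2}\big(n-1+\tfrac32t\big)x,&\dv X&=r^{-2}\big((n-1)(n-2)+\tfrac32(n-4)t\big),\\
(\nabla X)^\circ&=-r^{-2}(2n-2+6t)\,\omega,&\Delta Q_\e&=-r^{-2}\big(2n+4(n-2)t\big)\,\omega.
\end{align*}
In particular,
\begin{equation}\label{eq:Qeq}
\Delta Q_\e+(\nabla X)^\circ=-\mu r^{-2}Q_\e.
\end{equation}

\subsection{The potential and the anchoring energy}

Since $c\geq(n-5)/2$ and $\mu\sigma<4n$, the numbers
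\[
p_1=2c(n-1)(n-2)-2\mu\sigma,\qquad p_2=3c(n-4)-2\mu\sigma
\]
are positive. Choose a smooth $p\colon\R\to\R$ with $p(0)=0$ and
\[
p'(\vartheta)=p_1\vartheta+p_2\vartheta^2\ \text{ for }\vartheta\geq0,\qquad p''\geq\frac{p_1}2\ \text{ on }\R,\qquad p''(\vartheta)=\abs\vartheta\ \text{ near }-\infty.
\]
The choice of $p_1,p_2$ ensures that
\begin{equation}\label{eq:seq}
p'(t)+2\mu\sigma t(1+t)=2c\,\e^2\dv X.
\end{equation}
With $K=2\mu^2/p_1$, define
\[
f(Q,s)=p(\vartheta)-\mu\vartheta m+Km^2,\qquad\text{where }\ \vartheta=\frac sc,\quad m=\abs Q^2-\sigma(1+\vartheta)^2.
\]
Since $p(\vartheta)\geq p_1\vartheta^2/4$, we have $f\gtrsim\vartheta^2+m^2$. So $f$ satisfies (H2), with $\N$ the sphere $\{s=0,\ \abs Q^2=\sigma\}$. It has at most quartic growth. Writing $z=(Q,s)$,
\begin{align*}
z\cdot\nabla f&=\vartheta p'(\vartheta)-\mu\vartheta m+(2Km-\mu\vartheta)\big(2m+2\sigma(1+\vartheta)\big)\\
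&\geq\vartheta p'(\vartheta)+2Km^2-C(1+\vartheta^2).
\end{align*}
This tends to $+\infty$ as $\abs z\to\infty$, because $\vartheta p'(\vartheta)$ grows like $\abs\vartheta^3$. Along $u_\e$ we have $\vartheta=t$ and $m=0$. Hence $f(u_\e)=p(t)\lesssim r^{-6}$ is integrable.

Let $\ell(\vartheta)=\sigma(2n-2-\vartheta)+c(2n-2+3\vartheta)$. Choose a smooth $g_0$ with $g_0'=-\ell$ on $[0,1]$, such that $g_0(\vartheta)-\vartheta^2$ is constant for large $\abs\vartheta$. For $x\in\partial B_1$ define
\[
g(x,Q,s)=g_0(\vartheta)-(2n-2-\vartheta)\,\omega(x)\cdot Y+n\abs Y^2,\qquad\text{where }\ Y=Q-(1+\vartheta)\,\omega(x).
\]
Up to a compactly supported function of $\vartheta$, this is a quadratic polynomial in $z$. Its leading part is positive definite, uniformly in $x$. After adding a constant to $g_0$, we have $g\geq0$, and $g$ has all the properties listed in Theorem~\ref{t:example}.

\subsection{Minimality}

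\begin{proof}[Proof of Theorem~\ref{t:example}]
Let $\e\leq1$, and write an arbitrary map in $H^1(B_1)$ as $u_\e+\varphi$ with $\varphi=(Z,ce)$. Integrating by parts and using \eqref{eq:Qeq},
\begin{align*}
\int_{B_1}W(\nabla u_\e+\nabla\varphi)-W(\nabla u_\e)={}&\int_{B_1}W(\nabla\varphi)+2\mu r^{-2}Q_\e\cdot Z-2ce\dv X\\
&+\int_{\partial B_1}(2n-2-\e^2)\,\omega\cdot Z+c(2n-2+3\e^2)e.
\end{align*}
For smooth $\varphi$ there is no contribution from the origin, since $\abs{\nabla u_\e}\lesssim r^{-3}$. The general case follows by density and Hardy's inequality, since $r^{-3}\in L^2(B_1)$.

Evaluated at $u_\e+\varphi$, the quantities $\vartheta$ and $m$ are
\[
\vartheta=t+e,\qquad m=2Q_\e\cdot Z+\abs Z^2-2\sigma(1+t)e-\sigma e^2.
\]
By the convexity of $p$, the choice of $K$, and \eqref{eq:seq},
\begin{align*}
f(u_\e+\varphi)-f(u_\e)&\geq p'(t)e+\Big(\frac{p_1}4e^2-\mu em+Km^2\Big)-\mu tm\\
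&\geq\e^2\Big(2ce\dv X-2\mu r^{-2}Q_\e\cdot Z-\mu r^{-2}\abs Z^2\Big)+\frac{p_1}8e^2.
\end{align*}
On $\partial B_1$ we have $\vartheta=\e^2+e$ and $Y=Z-e\omega$. The boundary integrand above equals $(2n-2-\e^2)\,\omega\cdot Y+\ell(\e^2)e$. Adding $g(x,u_\e+\varphi)-g(x,u_\e)$ to it gives
\[
g_0(\e^2+e)-g_0(\e^2)-g_0'(\e^2)e+e\,\omega\cdot Y+n\abs Y^2\geq\frac{n-1}2\abs Z^2-Ce^2.
\]
All terms linear in $\varphi$ cancel, and we are left with
\begin{align*}
F_\e(u_\e+\varphi)-F_\e(u_\e)\geq{}&\int_{B_1}\abs{\nabla Z}^2-\mu\frac{\abs Z^2}{r^2}+\abs{c\nabla e+\dv Z}^2+\frac{p_1}{8\e^2}e^2\\
&+\int_{\partial B_1}\frac{n-1}2\abs Z^2-Ce^2.
\end{align*}
Expanding $\int_{B_1}\vert\nabla Z+\frac{n-2}2r^{-2}Z\otimes x\vert^2\geq0$ gives Hardy's inequality in the form
\[
\frac{(n-2)^2}4\int_{B_1}\frac{\abs Z^2}{r^2}\leq\int_{B_1}\abs{\nabla Z}^2+\frac{n-2}2\int_{\partial B_1}\abs Z^2.
\]
For $n\geq20$ we have $\mu<(n-2)^2/4$. Hence, for some $c_1=c_1(n)>0$,
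\[
F_\e(u_\e+\varphi)-F_\e(u_\e)\geq c_1\int_{B_1}\Big(\abs{\nabla Z}^2+\abs{\nabla e}^2+\frac{e^2}{\e^2}\Big)+\frac12\int_{\partial B_1}\abs Z^2-C\int_{\partial B_1}e^2.
\]
The trace inequality $\int_{\partial B_1}e^2\lesssim\e\int_{B_1}(\abs{\nabla e}^2+\e^{-2}e^2)$ absorbs the last term when $\e$ is small. The right-hand side is then positive unless $\varphi=0$. So \eqref{eq:ueps} is the unique minimizer.
\end{proof}

\appendix

\section{Proof of the comparison lemma}\label{a:comparison}

\begin{proof}[Proof of Lemma~\ref{l:comparison}]
By scaling we take $r=1$. Let $\lambda\in(0,1/100)$, to be fixed at the end. Implicit constants do not depend on $\lambda$.

In case (W), extend $u$ evenly to $\Q_1$ and set $\gamma(y)=\sup_{x\in\Gamma_1}g(x,y)$. By (M3), $\gamma\lesssim\tau$ on $U$, and $\gamma(y)\lesssim\tau(1+\abs y^2)+g(x,y)$ for every $x\in\Gamma_1$. In the other cases set $\gamma=0$. Let $d=(\abs{u-z}-\eta)_+$ and
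\[
\mathcal E=\int_{D_1}\big(e_\e(u)+\lambda^{-2}\abs{u-z}^2\big)+\int_{\Gamma_1}\gamma(u).
\]
The trace inequality gives
\begin{equation}\label{eq:calE}
\mathcal E\lesssim\Theta(0,1)+\lambda^{-2}\int_{D_1}\abs{u-z}^2+\tau.
\end{equation}

\emph{Step 1: choice of a grid.} For $t\in[0,\lambda)^n$, take the points $t_i+\lambda\mathbb Z$ on the $i$-th axis. In the boundary cases, use instead the following points on the last axis:
\[
\{0\}\cup\{t_n+j\lambda\colon j\geq1\}\ \text{ in case (D)},\qquad\{\pm(t_n+j\lambda)\colon j\geq1\}\ \text{ in case (W)}.
\]
A \emph{cell} is a product of such points and of closed intervals between consecutive ones. We consider only cells contained in $\Q_1$. Their sides lie between $\lambda$ and $4\lambda$. In case (D), the cells contained in $\partial H$ are called \emph{bottom cells}, and $u=u_b$ on them. In case (W), every cell that meets $\partial H$ is symmetric about it.

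For a map $w$ on a $j$-dimensional cell $\sigma$, set
\[
I(w,\sigma)=\lambda^{n-j}\int_\sigma\Big(\abs{\nabla_\sigma w}^2+\frac{\abs{w-z}^2}{\lambda^2}+\frac{f(w)}{\e^2}\Big)d\mathcal H^j+\lambda^{n-j}\int_{\sigma\cap\partial H}\gamma(w)\,d\mathcal H^{j-1}.
\]
The last term is present only in case (W), and there is no gradient term if $j=0$.

Approximate $u$ by smooth maps, with summable errors in $H^1$, and represent $u$ by their pointwise limit. By Fubini's theorem, for almost every $t$ the approximations converge in $H^1$ on all cells other than bottom cells. They also converge in $L^2$, to the trace of $u$, on the intersections of the cells with $\partial H$. So $u$ is $H^1$ on every cell, and its traces agree with its restrictions to the faces. Averaging in $t$ and using Chebyshev's inequality, we can choose $t$ so that in addition
\begin{gather*}
\sum_\sigma I(u,\sigma)\lesssim\mathcal E,\\
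\sum_{\dim\sigma=1}\lambda^{n-1}\int_\sigma d^2\lesssim\int_{D_1}d^2,\qquad\sum_{\dim\sigma=1}\lambda^{n-1}\int_\sigma\abs{\nabla_\sigma u}^2\lesssim\int_{D_1}\abs{\nabla u}^2.
\end{gather*}
Bottom cells are excluded from these sums. On each of the edges that occur,
\[
\sup_\sigma d^2\lesssim\frac1\lambda\int_\sigma d^2+\Big(\int_\sigma d^2\int_\sigma\abs{\nabla_\sigma u}^2\Big)^{1/2}\lesssim\lambda^{-n}m\big(m+\Theta(0,1)^{1/2}\big).
\]
On bottom cells $\abs{u-z}\lesssim\tau$, because $z=u_b(0)$. If $c_0$ is small in terms of $\lambda$, we conclude that
\begin{equation}\label{eq:edges}
\abs{u-z}\leq2\eta\qquad\text{on all edges of the grid}.
\end{equation}

For integers $j$ with $5/8\leq j\lambda\leq7/8$, consider the boxes $\prod_i[t_i-j\lambda,t_i+j\lambda]$. Replace the last factor by $[0,t_n+j\lambda]$ in case (D), and by $[-t_n-j\lambda,t_n+j\lambda]$ in case (W). These boxes are unions of cells, contain $D_{1/2}$, and are compact in $\Q_1$. There are at least $1/(8\lambda)$ of them, and their boundaries have only bottom cells in common. The bottom cells number $O(\lambda^{1-n})$, and each satisfies $I(u,\sigma)\lesssim\lambda^{n-2}\tau^2$. One of the boxes, $\Pi$, therefore satisfies
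\begin{equation}\label{eq:goodbox}
\sum_{\sigma\subset\partial\Pi}I(u,\sigma)\lesssim\lambda\mathcal E+\lambda^{-1}\tau.
\end{equation}

\emph{Step 2: the competitor.} Choose $z_0\in\N$ with $\abs{z-z_0}\leq\eta$. Let $\Psi$ be the chart at $z_0$, and let $y=\Psi^{-1}(z)$. We set $\varphi=u$ on $\partial\Pi$, and define $\varphi$ on the other cells $\sigma\subset\Pi$ by induction on $j=\dim\sigma$. For $j=0$ put $\varphi=z$. For $j\geq1$, let $c$ be the center of $\sigma$. For $x\in\partial\sigma$ and $0<s\leq1$ put
\[
\varphi(c+s(x-c))=\begin{cases}\Psi\big((1-s)y+s\Psi^{-1}(\varphi(x))\big)&\text{if }j=1,2,\\ \varphi(x)&\text{if }j\geq3.\end{cases}
\]
The first formula makes sense by \eqref{eq:edges} and the convexity of the domain of $\Psi$. The Jacobian of $(s,x)\mapsto c+s(x-c)$ is comparable to $\lambda s^{j-1}$.

For $j=1,2$, the map $\varphi$ takes values in $U$, so $\gamma(\varphi)\lesssim\tau$. At the point $c+s(x-c)$ we have
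\begin{gather*}
\abs{\varphi-z}\lesssim\abs{\varphi(x)-z},\qquad\abs{\nabla_\sigma\varphi}\lesssim\abs{\nabla_{\partial\sigma}\varphi(x)}+\lambda^{-1}\abs{\varphi(x)-z},\\
f(\varphi)\leq f(z)+f(\varphi(x)).
\end{gather*}
The last inequality follows from \eqref{eq:chart} and the convexity of $\abs{P\,\cdot}^2$.

For $j\geq3$, we have $\abs{\nabla_\sigma\varphi}\lesssim s^{-1}\abs{\nabla_{\partial\sigma}\varphi(x)}$ and $\int_0^1s^{j-3}ds<\infty$. So $\varphi\in H^1(\sigma)$, and $\int_\sigma\abs{\nabla_\sigma\varphi}^2\lesssim\lambda\int_{\partial\sigma}\abs{\nabla_{\partial\sigma}\varphi}^2$. Moreover $\int_\sigma\psi(\varphi)\lesssim\lambda\int_{\partial\sigma}\psi(\varphi)$ for \emph{every} Borel function $\psi\geq0$. This is why the behavior of $f$ away from $\N$ is irrelevant. In case (W), if $\sigma$ meets $\partial H$ then $c\in\partial H$. The trace of $\varphi$ on $\sigma\cap\partial H$ is then also $0$-homogeneous about $c$, so that
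\[
\int_{\sigma\cap\partial H}\gamma(\varphi)\lesssim\lambda\int_{\partial\sigma\cap\partial H}\gamma(\varphi).
\]

In every dimension, $\varphi$ is thus $H^1$ on $\sigma$ with the prescribed trace, and
\[
I(\varphi,\sigma)\lesssim\sum_{\sigma'\text{ face of }\sigma}I(\varphi,\sigma')+\lambda^n\e^{-2}f(z)+\lambda^{n-1}\tau.
\]
The last term occurs only for cells that meet $\partial H$, in case (W).

\emph{Step 3: conclusion.} Each cell is a face of boundedly many others. There are $O(\lambda^{-n})$ cells, of which $O(\lambda^{1-n})$ meet $\partial H$. Summing the last inequality dimension by dimension and using \eqref{eq:goodbox}, we obtain
\[
\int_{\Pi\cap H}e_\e(\varphi)+\int_{\Pi\cap\partial H}g(\cdot,\varphi)\lesssim\lambda\mathcal E+\e^{-2}f(z)+\lambda^{-1}\tau.
\]
The map equal to $\varphi$ in $\Pi\cap H$ and to $u$ elsewhere is an admissible competitor. By minimality and \eqref{eq:calE},
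\[
\Theta(0,1/2)\leq C\lambda\,\Theta(0,1)+C\lambda^{-1}\Big(\int_{D_1}\abs{u-z}^2+\tau\Big)+C\e^{-2}f(z).
\]
Fix $\lambda$ so that $C\lambda\leq1/4$, and then fix $c_0$.
\end{proof}

\section{Estimates for the penalized linear system}\label{a:linear}

\begin{proof}[Proof of Lemma~\ref{l:linear}]
Let $x_1\in D_{r/2}(x)$. If $\Q_{r/8}(x_1)\subset H$, this cube lies in $D_r(x)$. Otherwise $x_1\in D_{r/8}(\hat x_1)$ and $D_{r/4}(\hat x_1)\subset D_r(x)$, where $\hat x_1$ is the projection of $x_1$ on $\partial H$. The rescaling $h\mapsto r^{-1}h(x+r\,\cdot)$ only changes $\kappa$. So it suffices to treat $x=0$ and $r=1$. Set
\[
M=\norm{Vh}_{L^2(D_1)}+\abs{J_0}.
\]
For fixed $\kappa$, standard elliptic regularity shows that $h$ is smooth in $D_1\cup\Gamma_1$. The point is to bound it independently of $\kappa$.

\emph{Step 1: tangential derivatives.} Call $\partial_i$ tangential if $i<n$, or for every $i$ in case (I). Tangential derivatives of $h$ solve the same problem with $J_0=0$. If $w$ is any solution with $J_0=0$, testing with $w$ times the square of a cut-off gives
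\[
\norm{Vw}_{L^2(D_s)}\lesssim(s'-s)^{-1}\norm w_{L^2(D_{s'})}\qquad(s<s'<1).
\]
The constant is independent of $\kappa$, because the penalization has a favorable sign. By iteration, $\norm{V\partial^\gamma h}_{L^2(D_{7/8})}\leq C_\gamma M$ for every tangential multi-index $\gamma$. In case (I), the Sobolev embedding finishes the proof.

In the boundary cases, let $I=(0,7/8)$. The Sobolev embedding in $x'$, for functions with values in $L^2(I)$, gives
\begin{equation}\label{eq:lines}
\norm{V\partial^\gamma h(x',\cdot)}_{L^2(I)}\leq C_\gamma M\qquad\text{for all }x'\in[-\tfrac12,\tfrac12]^{n-1}.
\end{equation}
Fix such an $x'$, and denote differentiation in $x_n$ by a dot. For $i<n$, \eqref{eq:lines} bounds $\partial_ih$ in $H^1(I)$, so $\abs{\partial_ih}\lesssim M$ on $I$.

\emph{Step 2: the normal derivative.} On $I$ the system reads
\begin{equation}\label{eq:ode}
-S\ddot h+\kappa^2Ph=R.
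\end{equation}
Here $S$ is the symmetric matrix defined by $S\xi\cdot\xi=A_0(\xi\otimes e_n)\cdot(\xi\otimes e_n)$, so $L^{-1}\leq S\leq L$. The term $R$ is a linear combination of the $\nabla\partial_ih$ with $i<n$, and $\norm R_{L^2(I)}\lesssim M$. In case (D) we have $h(x',0)=0$. In case (W), the natural boundary condition $(A_0\nabla h-J_0)e_n=0$ and Step 1 give $\vert\dot h(x',0)\vert\lesssim M$.

Apply $PS^{-1}$ to \eqref{eq:ode}, and diagonalize the symmetric matrix $PS^{-1}P$ on the range of $P$. Each component $y$ of $Ph$ in an orthonormal eigenbasis solves
\[
-\ddot y+\nu\kappa^2y=\rho,\qquad L^{-1}\leq\nu\leq L,\qquad\norm\rho_{L^2}+\norm{\dot y}_{L^2}+\kappa\norm y_{L^2}\lesssim M,
\]
where $\rho$ is a component of $PS^{-1}R$. The function $\dot y^2-\nu\kappa^2y^2$ has derivative $-2\rho\dot y$. Its $W^{1,1}(I)$ norm is therefore $O(M^2)$, and
\begin{equation}\label{eq:hamiltonian}
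\abs{\dot y^2-\nu\kappa^2y^2}\lesssim M^2\qquad\text{on }\overline I.
\end{equation}
Choose $t_*\in(3/4,7/8)$ with $\kappa\abs{y(t_*)}\lesssim M$, and consider a point where $y^2$ attains a positive maximum on $[0,t_*]$. If it is an interior point, then $\dot y=0$ there. If it is $0$, then we are in case (W) and $\abs{\dot y(0)}\lesssim M$. In both situations \eqref{eq:hamiltonian} gives $\kappa\abs y\lesssim M$ at that point, and at $t_*$ this holds by choice. Using \eqref{eq:hamiltonian} once more,
\[
\kappa\abs{Ph}+\vert P\dot h\vert\lesssim M\qquad\text{on }[0,3/4].
\]
Let $P^\perp=\mathrm{Id}-P$. By \eqref{eq:ode}, the function $P^\perp S\dot h$ has derivative $-P^\perp R$. It is thus bounded by $CM$ in $H^1(I)$, and hence uniformly. For every $\xi\in\R^k$,
\[
L^{-1}\abs\xi^2\leq S\xi\cdot P\xi+P^\perp S\xi\cdot\xi\leq\big(L\abs{P\xi}+\vert P^\perp S\xi\vert\big)\abs\xi.
\]
Taking $\xi=\dot h$ gives $\vert\dot h\vert\lesssim M$ on $[0,3/4]$. This proves the bound on $Vh$.

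\emph{Step 3: second derivatives in case \emph{(D)}.} By \eqref{eq:lines}, the preceding argument also applies to $\partial_ih$ for $i<n$. Thus $\abs{\nabla\partial_ih}$, $\abs R$ and $\abs\rho$ are $O(M)$ on $[0,3/4]$. Since $y(0)=0$ and $\abs{y(3/4)}\lesssim M/\kappa$, the maximum principle for the scalar equation gives
\[
\abs{y(x_n)}\lesssim\frac M{\kappa^2}+\frac M\kappa\,e^{-\sqrt\nu\,\kappa(3/4-x_n)}\qquad(0\leq x_n\leq3/4).
\]
On $[0,1/2]$ it follows that $\kappa^2\abs{Ph}\lesssim M$, uniformly in $\kappa$. Then \eqref{eq:ode} gives $\vert\ddot h\vert\lesssim M$, which completes the proof.
\end{proof}

\end{document}
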